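\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, a4wide, hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dei}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{\sc Remark}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\mb}{\overline{\mu}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}

\title{Natural operators on almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

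\begin{document}

\begin{abstract}
We determine the natural operators, of all orders, on the differential forms of almost complex manifolds whose dimension is large compared with the degree. Those which commute with all pseudoholomorphic maps have an explicit basis, indexed by two interlocking free Lie algebras. We deduce that the four components of the exterior derivative satisfy no universal relation beyond the consequences of $d^2=0$, and that every closed natural form of positive degree in this range is the differential of a natural form.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An operator on differential forms is \emph{natural} when it is local and does not depend on a choice of coordinates. By a theorem of R. Palais \cite{Pal}, the linear natural operators of a smooth manifold are the multiples of the identity and of $d$. An almost complex structure $J$ provides many more. It splits the exterior derivative into four components,
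$$
d=\mb+\db+\partial+\mu,
$$
and it produces vector valued forms, beginning with the Nijenhuis tensor, which act by insertion and by Lie derivative \cite{FN}. The purpose of this article is to find all the operators and all the relations between them.\\

The theorem of Palais has been extended to multilinear and nonlinear operations \cite{KMS, KT, FH, NS}, and to symplectic \cite{KT}, contact \cite{Ber} and holomorphic \cite{NNT} geometry. Each of these geometries has a single local model. Riemannian geometry has none, but its natural connection reduces the question to classical invariant theory, as in P. Gilkey's characterization of the Pontryagin forms \cite{Gil}. Almost complex geometry has neither a local model nor a natural connection, since no connection on $\Cb^n$ is preserved by all local biholomorphisms.\\

The jets of almost complex structures and their higher Nijenhuis tensors were studied by B. Kruglikov \cite{Kru}. The four components of $d$ are the basis of the Dolbeault theory of J. Cirici and S. Wilson \cite{CW}. S. Auyeung, J.-C. Guu and J. Hu \cite{AGH} determined the structure of the abstract algebra $A$ generated by $\mb,\db,\partial,\mu$ subject to $d^2=0$. This leaves two questions which, to our knowledge, have remained open. Do the actual operators satisfy further universal relations? Which other natural operators are there?\\

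We call an operator \emph{functorial} if it commutes with all pseudoholomorphic maps. We construct two graded sets $B'$ and $B''$, each of which is a basis of a free Lie algebra whose generators are built from the other. To every $z\in B'\sqcup B''$ we attach a vector valued form $K_z$, obtained from the Nijenhuis tensor by insertions and Fr\"olicher--Nijenhuis brackets.

\begin{thmintro}[Theorem \ref{functorial}]
The ordered words
$$
L_{K_{w_1}}\cdots L_{K_{w_a}}\ \partial^{e'}\ \db{}^{e''}\ \iota_{K_{z_1}}\cdots\iota_{K_{z_b}},\qquad e',e''\in\{0,1\},
$$
in which no odd operator is repeated, at most $p$ of the $z_i$ lie in $B'$ and at most $q$ lie in $B''$, form a basis of the linear functorial operators on $(p,q)$-forms. Multilinear functorial operators are sums of wedge products of linear ones.
\end{thmintro}

No continuity or finite order assumption is needed here. If we only ask for invariance under local diffeomorphisms, traces appear. The first one is the $(1,1)$-form quadratic in the Nijenhuis tensor, considered for instance in \cite{Bry}.

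\begin{thmintro}[Theorem \ref{natural}]
In complex dimension $n$ and in degrees at most $n/2$, the natural operators on $(p,q)$-forms form a free module, with the same basis, over the algebra $\Tc$ of natural forms. This algebra is free graded commutative on a space of decorated cycles, described in Section \ref{model}.
\end{thmintro}

We give two applications.

\begin{thmintro}[Theorems \ref{faithful} and \ref{acyclic}] \leavevmode
\begin{enumerate}
\item Every nonzero element of $A$ acts nontrivially on the $(1,1)$-forms of some compact almost complex manifold.
\item Let $r\geq1$ and $n\geq 2r+2$. Every closed natural $r$-form in complex dimension $n$ is the differential of a natural $(r-1)$-form.
\end{enumerate}
\end{thmintro}

We do not classify the natural operators which may exist only in small dimensions.\\

We represent Taylor coefficients by corollas, as S. Merkulov does for Nijenhuis structures \cite{Mer} and J. Mill\`es for complex structures \cite{Mil}, and we represent operators by graphs, following M. Markl \cite{Mar}. The new point is a separation of variables. To first order near an integrable structure, the Nijenhuis tensor is a sum of products of a vector field in the variables $z$ and a closed $2$-form in the variables $\bar z$. The leading term of a natural operator therefore breaks into expressions of the ordinary Cartan calculus, taken alternately in $z$ and in $\bar z$. We then show that every such product is a leading term.

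\subsection*{Layout}
In Section \ref{geometry}, we define natural operators and expand them in graphs. Section \ref{model} describes the space of possible leading terms. We classify functorial operators in Section \ref{symbols} and treat traces in Section \ref{traces}. The applications are in Section \ref{applications}. The appendix contains the invariant theory of vector fields and forms that we need.

\subsection*{Notations}
Forms and vector fields have complex coefficients. The complexified tangent bundle is $T'\oplus T''$, with $T'=T^{1,0}$, and the projections are $\pi'$ and $\pi''$. We write $\iota$ for insertion, $L$ for the Lie derivative and $U$ for the enveloping algebra.

\subsection*{Conventions}
Commutators, Lie algebras and symmetric powers are graded, with the Koszul sign rule. The shift $[1]$ lowers degrees by one. A sign which plays no role is written $\pm$. A construction stated for one of the two colors $'$ and $''$ is also made for the other.

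\section{Almost complex structures}\label{geometry}

We recall the Fr\"olicher--Nijenhuis calculus, and we reduce natural operators to finite sums of graphs.

\subsection{Vector valued forms}
A vector valued form $K$ defines derivations $\iota_K$ and $L_K=[\iota_K,d]$ of the algebra of forms. The insertion $\iota_K$ also acts on vector valued forms, through their form part. For forms $\kappa,\lambda$ and vector fields $v,w$, we have
\begin{equation}\label{FN}
\begin{gathered}
\iota_{\kappa\otimes v}=\kappa\wedge\iota_v,\qquad L_{\kappa\otimes v}=\kappa\wedge L_v\pm d\kappa\wedge\iota_v,\\
[\kappa\otimes v,\lambda\otimes w]=\kappa\wedge\lambda\otimes[v,w]+(L_{\kappa\otimes v}\lambda)\otimes w\pm(L_{\lambda\otimes w}\kappa)\otimes v .
\end{gathered}
\end{equation}
All these operations preserve the property of being related by a smooth map \cite[\S 8]{KMS}. The two components of the Nijenhuis tensor are
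$$
N'(X,Y)=\pi'[\pi''X,\pi''Y],\qquad N''(X,Y)=\pi''[\pi'X,\pi'Y],
$$
and we have $\mb=-\iota_{N'}$ and $\mu=-\iota_{N''}$.

\begin{dei}
Consider a family of $\Cb$-multilinear maps
$$
P_M:\Omega^{p_1,q_1}(M)\times\cdots\times\Omega^{p_t,q_t}(M)\to\Omega^r(M).
$$
It is a \emph{natural operator in dimension $n$} if it is defined for the almost complex manifolds $M$ of complex dimension $n$, commutes with pseudoholomorphic open embeddings, and sends smooth families $(J,\alpha_1,\ldots,\alpha_t)$ to smooth families. For $t=0$, we speak of a \emph{natural form}. It is a \emph{functorial operator} if it is defined in all dimensions and commutes with pullback by all pseudoholomorphic maps.
\end{dei}

A functorial operator is natural. Indeed, a smooth family $(J_s,\alpha_s)$ on $M$, with $s\in\Rb^m$, defines the structure $J_{\operatorname{Re}s}\oplus i$ and forms of the same types on $M\times\Cb^m$, and the slices are pseudoholomorphic submanifolds.

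\subsection{Taylor coefficients}
Let $V=\Cb^n\otimes_\Rb\Cb=V'\oplus V''$, with variables $x=(x',x'')$ and partial differentials $d'$ and $d''$. Around any point, there are coordinates in which
$$
T''=\{v+\varphi(x)v\ |\ v\in V''\},\qquad T'=\{u+\psi(x)u\ |\ u\in V'\},
$$
where $\varphi(x):V''\to V'$ is linear, $\psi=\overline{\varphi}$ and $\varphi(0)=0$. A $(p,q)$-form $\alpha$ is determined by its component $\alpha^0$ in $\Lambda^pV'^*\otimes\Lambda^qV''^*$, which is arbitrary.

A vector field $\xi=(\xi',\xi'')$ vanishing to second order at $0$ acts by
\begin{equation}\label{variation}
\delta\varphi=-d''\xi'+\big(\partial_\xi\varphi-d'\xi'\circ\varphi+\varphi\circ d''\xi''\big)+\varphi\circ d'\xi''\circ\varphi,
\end{equation}
and symmetrically on $\psi$. The variation $\delta\alpha^0=(L_\xi\alpha)^0$ is a power series in $\varphi$, $\psi$ and their derivatives. We say that $\xi$ is \emph{split} if $\xi'$ depends only on $x'$ and $\xi''$ only on $x''$. In that case, $\delta$ is the ordinary Lie derivative of $\varphi$, $\psi$ and $\alpha^0$.

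A \emph{graph} is a complete contraction of Taylor coefficients and of $r$ vectors of $V'$ or $V''$. It has three kinds of vertices:
\begin{itemize}
\item the \emph{leaves}, which are the $r$ vectors, with one output and no input;
\item the \emph{internal vertices}, which are coefficients of $\varphi$ or $\psi$, with one output and at least two inputs;
\item the \emph{roots}, one coefficient of each $\alpha_j^0$, with no output.
\end{itemize}
A connected component is either a tree ending at a root, or contains exactly one oriented cycle. Set $k=r-\sum(p_j+q_j)$. By counting inputs and outputs, a graph has at most $k$ internal vertices, hence at most $2r$ edges.

\begin{prop}\label{graphs} \leavevmode
\begin{enumerate}
\item The value at $0$ of a natural operator is a linear combination of graphs.
\item If $n\geq2r$, this combination is unique up to the symmetries of the vertices, and it defines a natural operator in every dimension.
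\item A functorial operator is given in all dimensions by one combination of graphs without cycles.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $y=(\varphi,\alpha_1^0,\ldots,\alpha_t^0)$, and let $P(y)$ be the value at $0$. Homotheties give $P(y(\tau\,\cdot))=\tau^kP(y)$ for $\tau>0$. In particular, $P=0$ if $k<0$. Suppose that $y$ and $\tilde y$ have the same $k$-jet. Then
$$
F(\tau,s)=P\big(y(\tau\,\cdot)+s\tau^{-k-1}(\tilde y-y)(\tau\,\cdot)\big)
$$
is smooth near $(0,0)$, so that
$$
\tau^k\big(P(\tilde y)-P(y)\big)=F(\tau,\tau^{k+1})-F(\tau,0)=O(\tau^{k+1}).
$$
Therefore $P$ is a smooth function of the $k$-jet. It is multilinear in the $\alpha_j^0$ and weighted homogeneous, and the coefficients of $\varphi$ have positive weights. By Taylor's formula, it is a polynomial.

By Zariski density, we may from now on treat $\varphi$ and $\psi$, as well as $\xi'$ and $\xi''$, as independent. The polynomial $P$ is equivariant under $\GL(V')\times\GL(V'')$, and we apply the first fundamental theorem of invariant theory \cite[\S 24]{KMS}.

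(2) Given a graph $\Gamma$, choose a distinct basis vector for each edge. Give each vertex $v$ the monomial prescribed by its adjacent edges, with an indeterminate coefficient $c_v$. On these data, the coefficient of $\prod c_v$ in a combination of graphs is a nonzero multiple of the coefficient of $\Gamma$. This proves uniqueness.

Naturality of a combination of graphs is equivalent to $\delta P=0$ for all $\xi$ as above. This is an identity between graphs with an additional vertex $\xi$, and its coefficients do not depend on $n$. The new vertex also has at least two inputs, so these graphs have at most $2r$ edges. Hence the identity holds in all dimensions as soon as it holds for one $n\geq 2r$.

(3) The inclusions $M\subset M\times\Cb^m$ show that a single combination works in all dimensions. Suppose that subspaces $W'\subset V'$ and $W''\subset V''$ of equal dimension are stable under all the Taylor coefficients of $\varphi$ and $\psi$, seen as multilinear operations. Then $P$ commutes with restriction to $W'\oplus W''$. This is functoriality for a linear pseudoholomorphic submanifold, complexified and transported by $\GL(V')\times\GL(V'')$.

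Apply this to the test data of $\Gamma$ and to the span of the edges which lie on no cycle, after adding unused basis vectors to equalize dimensions. This span is stable and contains the leaves, and the monomials of the vertices lying on cycles vanish on it. So the value of $P$ does not depend on their coefficients $c_v$. If $\Gamma$ has a cycle, its coefficient is therefore zero.
\end{proof}

From now on, a \emph{natural operator} is a combination of graphs which is natural in all dimensions. We denote by $\Tc$ the algebra of natural forms.

\section{The algebraic model}\label{model}

In this section, we define a space $\Sc$ of polynomial expressions and we describe a basis of it. It will be the associated graded space of the space of natural operators.

\subsection{Cartan words}
Let $\omega$ be a formal differential form and let $(v_i)_{i\in S}$ be formal vector fields on a vector space. A \emph{Cartan word} is a linear combination of expressions obtained by applying $d$ and the $\iota_{v_i}$ to $\omega$, each $i$ being used exactly once. Two words are equal when they agree in all dimensions. Since $L_v=[\iota_v,d]$ and $\iota_{[v,w]}=[L_v,\iota_w]$, a word may contain $L_z$ and $\iota_z$ for Lie monomials $z$.

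For a free graded Lie algebra $\lf$, we set
$$
C^p(\lf)=U\lf\otimes\Lambda(d)\otimes S^{\leq p}(\lf[1]),
$$
and we write its monomials as $L_{w_1}\cdots L_{w_a}d^e\iota_{z_1}\cdots\iota_{z_b}\alpha$, where $\alpha$ stands for a $p$-form. Substituting $dh$ for a $1$-form $\beta$ gives a chain map $C^1(\lf)\to C^0(\lf)$. We denote its kernel by $Z(\lf)$. Its elements are words in the closed $2$-form $\omega=d\beta$.

A multilinear function of the Taylor coefficients of forms and vector fields, and of some vectors at $0$, is \emph{invariant} if it is preserved by the formal diffeomorphisms fixing $0$, in all dimensions. The following result is proved in Appendix \ref{appendix}.

\begin{prop}\label{cartan}
Let $\lf$ be the free Lie algebra on $S$.
\begin{enumerate}
\item An invariant combination of trees with root $\omega$ and internal vertices $(v_i)_{i\in S}$ is a Cartan word evaluated at $0$ on the leaves. Here $\omega$ is either an arbitrary $p$-form or a closed $2$-form.
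\item The Cartan words are the multilinear parts of $C^p(\lf)$ and of $Z(\lf)$, respectively. A word of $C^p(\lf)$ depends only on the value of the form at $0$ if and only if it lies in $S^{\leq p}(\lf[1])$.
\item An invariant combination of connected graphs in the $v_i$ without a root is zero.
\end{enumerate}
\end{prop}

A homogeneous ordered basis $B$ of $\lf$ is \emph{adapted} if it consists of free generators and of brackets $[z_1,z_2]$ with $z_1,z_2\in B$. We fix one such expression for each bracket. Adapted bases exist, by induction on the length. Let $L_w=L_{w_1}\cdots L_{w_a}$ run over the associated Poincar\'e--Birkhoff--Witt basis of $U\lf$.

\begin{lem}\label{basisZ}
The following words form a basis of $Z(\lf)$:
\begin{equation}\label{generators}
L_w\,\omega,\qquad L_w\,\iota_z\omega\quad(z\in B),\qquad L_w\,\iota_{z_1}\iota_{z_2}\omega\quad([z_1,z_2]\in B).
\end{equation}
The multilinear part of $(Z(\lf),d)$ on a nonempty set of generators is acyclic.
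\end{lem}

\begin{proof}
For $u\in U\lf$, the substitution sends the words $u\,d\beta$, $u\beta$, $u\,d\iota_z\beta$ and $u\,\iota_z\beta$ to $0$, $u\,dh$, $uL_z\,dh$ and $uL_zh$. This gives the first two families, since $\iota_z\omega=L_z\beta\pm d\iota_z\beta$. What remains is the kernel of the product $U\lf\otimes\lf\to U\lf$. We have
$$
\iota_{z_1}\iota_{z_2}\omega=\pm\iota_{[z_1,z_2]}\beta\pm L_{z_1}\iota_{z_2}\beta\pm L_{z_2}\iota_{z_1}\beta .
$$
By triangularity, these elements of the kernel, together with the $\iota_z\beta$ for generators $z$, form a $U\lf$-basis of $U\lf\otimes\lf$. The submodule spanned by the latter maps isomorphically onto the augmentation ideal, because $\lf$ is free. This gives the third family.

The complexes $C^1(\lf)$ and $C^0(\lf)$ are acyclic, and the substitution is onto in every nonempty multilinear component. So its kernel is acyclic there.
\end{proof}

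\subsection{Nested products}
Let $\nu'$ be a $V'$-valued $(0,2)$-form on $V$ with $d''\nu'=0$, and let $\nu''$ be its counterpart of the other color. Every jet of $\nu'$ is a sum of products $\omega\otimes v$, where $v$ is a vector field on $V'$ and $\omega$ is a closed $2$-form on $V''$. Every jet of $\alpha_j^0$ is a sum of products $\alpha_j'\wedge\alpha_j''$ of a form on $V'$ and a form on $V''$. A polynomial in $\nu'$ and $\nu''$ is therefore determined by the values of its polarization on the following data:
\begin{itemize}
\item a finite set of vertices $I=I'\sqcup I''$;
\item for $i\in I'$, a vector field $v_i$ on $V'$ and a closed $2$-form $\omega_i$ on $V''$, and symmetrically for $i\in I''$;
\item the forms $\alpha'_j$ and $\alpha_j''$.
\end{itemize}
We denote all the forms $\omega_i,\alpha_j',\alpha_j''$ by $(\omega_\rho)_{\rho\in R}$, so that $I\subset R$.

\begin{dei}
A \emph{nesting} is a map $f:I\to R$ such that $v_i$ and $\omega_{f(i)}$ live on the same space, $V'$ or $V''$. It is \emph{rooted} if it has no cycle. A \emph{nested product} is an expression $\bigwedge_{\rho\in R}W_\rho$, where $W_\rho$ is a Cartan word in $\omega_\rho$ and the $v_i$ with $f(i)=\rho$. We denote by $\Sc_m$ the span of the polynomials in $\nu',\nu''$ defined by the nested products with $|I|=m$, and we set $\Sc=\bigoplus_m\Sc_m$.
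\end{dei}

\begin{lem}\label{independent}
For fixed $I$, the span of the nested products is the direct sum, over all nestings, of the tensor products of the spaces of Cartan words. The space of corresponding polynomials is its space of coinvariants under the permutations of $I'$ and $I''$.
\end{lem}

\begin{proof}
Fix $f$. Decompose $V'$ and $V''$ into summands $V_\rho$ of large dimension, pull $\omega_\rho$ back from $V_\rho$, and let $v_i$ be a vector field on $V_{f(i)}$. A word in $\omega_\rho$ which involves a field from another summand vanishes. So only the nesting $f$ contributes, and its factors are independent functions with values in the spaces $\Lambda V_\rho^*$. The second assertion is polarization.
\end{proof}

\subsection{The two Lie algebras}
In a rooted nesting, a vertex $i$ and its descendants define a vector field $v_i$ whose coefficient is a form, namely the product of their words. Exchanging two such subtrees produces the Koszul sign of these forms. Accordingly, we define graded spaces $G',G''$ and free graded Lie algebras $\lf',\lf''$ by
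\begin{equation}\label{recursion}
\lf'=\mathrm{Lie}(G'),\qquad G'=Z(\lf''),\qquad\lf''=\mathrm{Lie}(G''),\qquad G''=Z(\lf'),
\end{equation}
where $\omega$, $L_z$ and $\iota_z$ have degrees $2$, $|z|$ and $|z|-1$. By Lemma \ref{basisZ}, the generators of a given degree involve only elements of smaller degree. So \eqref{recursion} is a definition by induction, and the spaces are finite dimensional in each degree. During the same induction, we choose adapted bases $B'$ and $B''$ whose generators are the words \eqref{generators}.

Every nesting is a disjoint union of components containing a cycle and of trees ending at the $\alpha_j'$ and $\alpha_j''$. Proposition \ref{cartan} and Lemma \ref{independent} now give
\begin{equation}\label{structure}
\Sc\cong S(\Sc^{\circ})\otimes\bigotimes_{j=1}^t\Big(C^{p_j}(\lf')\otimes C^{q_j}(\lf'')\Big),
\end{equation}
where $\Sc^\circ$ is spanned by the connected nested products with a cycle. In the same way, the $V'$-valued rooted nested products form the space $\Cb\theta'\oplus\lf'$, where $\theta'$ is the identity of $V'$ seen as a vector valued $1$-form.

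\section{Functorial operators are words in the Nijenhuis calculus}\label{symbols}

We prove that the leading term of a natural operator lies in $\Sc$. We then realize all the rooted nested products.

\subsection{Symbols}
Let $F^m$ be the space of natural operators whose graphs have at least $m$ internal vertices. In each degree, this filtration is finite. The \emph{symbol} $\sigma_m(P)$ of $P\in F^m$ is its part of degree $m$ in $(\varphi,\psi)$.

\begin{prop}\label{upper}
The symbol of $P\in F^m$ is a polynomial in $\nu'=d''\varphi$ and $\nu''=d'\psi$, and it belongs to $\Sc_m$. If the graphs of $P$ have no cycles, only rooted nestings occur.
\end{prop}

\begin{proof}
By \eqref{variation}, the part of degree $m-1$ of $\delta P=0$ says that $\sigma_m(P)$ is unchanged when we add $d''\xi'$ to $\varphi$ and $d'\xi''$ to $\psi$. By the Poincar\'e lemma with parameters, it depends only on $\nu'$ and $\nu''$. We express it in these variables by replacing $\varphi$ and $\psi$ with the radial primitives of $\nu'$ and $\nu''$. This does not change the underlying oriented graphs. Split vector fields preserve the degree, so $\sigma_m(P)$ is invariant under them.

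We polarize and evaluate on the data $v_i,\omega_\rho$. Each graph becomes the product of a graph on $V'$ and a graph on $V''$. Their connected components define a partition $\Pi$ of the set of all fields, forms and leaves, with at most one form in each block. Write the symbol as $\sum_\Pi\sigma_\Pi$, where $\sigma_\Pi$ lies in the tensor product, over the blocks, of the spaces of functions given by connected graphs.

Choose $\Pi$ with $\sigma_\Pi\neq0$ such that no strictly finer partition contributes. Place the data of different blocks in different summands of $V'$ and $V''$. A graph joining two blocks then vanishes, so only $\sigma_\Pi$ remains. A vector field on one summand is split and acts only on the data of the corresponding block. Hence $\sigma_\Pi$ lies in the tensor product of the spaces of invariants. By Proposition \ref{cartan}, every block contains a form, and $\sigma_\Pi$ is a sum of products of Cartan words, each evaluated on the leaves of its block. In particular, $\sigma_\Pi$ is itself invariant under all split fields. We subtract it and repeat the argument.

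Finally, the symbol is alternating in the leaves, so these products combine into wedge products. The nesting sends $i$ to the form in the block of $v_i$. It follows oriented paths of the original graph, which proves the last assertion.
\end{proof}

\begin{rem}
Skew-symmetry is used only in the last paragraph. If one leaf $x$ is left out of the alternation, the same proof shows that the symbol is a sum of nested products in which one factor $W_\rho$ is replaced by $\iota_xW_\rho$. The proof of Lemma \ref{independent} also applies to these products.
\end{rem}

To compute with symbols, replace $\varphi$ by $\varepsilon\varphi$. At a point $x$ near $0$, an affine change of coordinates with linear part $\mathrm{Id}+O(\varepsilon)$ normalizes $J(x)$. It replaces $\varepsilon\varphi$ by $\varepsilon(\varphi(x+\cdot)-\varphi(x))+O(\varepsilon^2)$. Hence, for $P\in F^m$, we have
$$
P=\varepsilon^m\sigma_m(P)+O(\varepsilon^{m+1})
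$$
as smooth functions of $(\varepsilon,x)$, where $\sigma_m(P)$ is read as a translation invariant differential expression. It follows that compositions, wedge products, insertions and brackets add the filtration degrees, and that they induce the same operations on symbols. The symbols of $\partial$, $\pi'$ and $N'$ are $d'$, the projection onto $V'$, and $\nu'$.

\subsection{Standard words}
We attach a $T'$-valued form $K_z$ of degree $|z|$ to each $z\in B'$, and symmetrically for $B''$. For $w\in B''$ and a $T'$-valued form $H$, set $D_wH=\pi'[K_w,H]$.
\begin{itemize}
\item If $z$ is one of the generators \eqref{generators}, then $K_z$ is obtained from it by replacing $\omega$ with $N'$, each $\iota_y$ with $\iota_{K_y}$, and each $L_{w_i}$ with $D_{w_i}$.
\item If $z=[z_1,z_2]$, then $K_z=\pi'[K_{z_1},K_{z_2}]$.
\end{itemize}
The first of these forms are $N'$, $\iota_{N''}N'$, $\pi'[N'',N']$ and $\iota_{\iota_{N'}N''}N'$. All of them are compatible with pseudoholomorphic maps.

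\begin{dei}
Order the set $B'\sqcup B''$. A \emph{standard word} on $(p,q)$-forms is an operator
$$
L_{K_{w_1}}\cdots L_{K_{w_a}}\ \partial^{e'}\ \db{}^{e''}\ \iota_{K_{z_1}}\cdots\iota_{K_{z_b}}
$$
with $w_1\leq\cdots\leq w_a$, $z_1\leq\cdots\leq z_b$ and $e',e''\in\{0,1\}$. We require that no odd operator is repeated, that at most $p$ of the $z_i$ lie in $B'$, and that at most $q$ lie in $B''$.
\end{dei}

Standard words are in bijection with the monomial basis of $C^p(\lf')\otimes C^q(\lf'')$.

In a rooted nesting, give depth $0$ to the $\alpha_j'$ and $\alpha_j''$, and set $\operatorname{depth}(i)=\operatorname{depth}(f(i))+1$. We define the \emph{weight} of a rooted nested product by
$$
\operatorname{wt}=\sum_{\rho}\operatorname{depth}(\rho)\,\big(2|f^{-1}(\rho)|+\deg W_\rho\big).
$$
In a vector valued product $\kappa\otimes v$, where $v$ is a Lie word, the vertices occurring in $v$ have depth $1$.

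\begin{lem}\label{triangular}
If $z$ has $m$ vertices, then $K_z\in F^m$, and $\sigma_m(K_z)$ is $\pm z$ plus nested products of larger weight. The same holds for a standard word and the corresponding monomial.
\end{lem}

\begin{proof}
Let $K=\kappa\otimes v$ be a vector valued product with $m\geq1$ vertices, and put $s=2m+\deg\kappa\geq2$. Let $\lambda$ be another rooted product. Since $d$, $\iota_v$ and $L_v$ are derivations, formula \eqref{FN} expresses $\iota_K\lambda$ and $L_K\lambda$ as sums of nested products. Suppose that $v$ acts on a factor of $\lambda$ of depth $h$. The weight of the resulting term exceeds $\operatorname{wt}(K)+\operatorname{wt}(\lambda)$ by
$$
h(s-1)\ \text{ for }\kappa\wedge\iota_v\lambda,\qquad hs\ \text{ for }\kappa\wedge L_v\lambda,\qquad hs+j\ \text{ for }d\kappa\wedge\iota_v\lambda,
$$
where $j\geq1$ is the depth in $K$ of the factor on which $d$ acts. Likewise, $d'$ or $d''$ acting at depth $h$ adds $h$ to the weight.

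We now follow the construction, by induction on the degree. When we build a generator, all symbols have the form $\lambda\otimes v_i$ with $i\in I'$. The operator $D_w$ acts on $\lambda$ by the Lie derivative along the symbol of $K_w$, because fields on $V'$ and on $V''$ commute. There is a single factor of depth $1$, the word in $\omega_i$. So the term of least weight is obtained by applying $\iota_v$ or $L_v$ to this factor alone.

For a bracket, the term $\kappa\wedge\lambda\otimes[v,w]$ of \eqref{FN} has the sum of the two weights, and the other terms have larger weight. For a standard word, the term of least weight is obtained by acting at depth $0$ at every step. In each case, this is the monomial that we started from, up to sign. Terms of larger weight in the arguments have the same value of $s$, so they only produce terms of larger weight.
\end{proof}

\subsection{The classification}

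\begin{thm}\label{functorial}
The operators $P_1(\alpha_1)\wedge\cdots\wedge P_t(\alpha_t)$, where $P_j$ is a standard word on $(p_j,q_j)$-forms, form a basis of the functorial operators.
\end{thm}

\begin{proof}
These operators are functorial. By Lemma \ref{triangular} and \eqref{structure}, the symbols of those with $m$ vertices form a basis of the rooted part of $\Sc_m$, which is finite dimensional in each degree. They are therefore linearly independent.

Let $P\in F^m$ be functorial. By Propositions \ref{graphs} and \ref{upper}, its symbol lies in the rooted part of $\Sc_m$. So $P$ is congruent modulo $F^{m+1}$ to a combination of these operators. We conclude because the filtration is finite.
\end{proof}

\begin{cor}\label{tensors}
The projection $\pi'$ and the $K_z$, for $z\in B'$, form a basis of the $T'$-valued forms which are compatible with all pseudoholomorphic maps.
\end{cor}

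\begin{proof}
Such forms are the functorial operators on $(1,0)$-forms which are linear over functions. Their symbols lie in $\Cb\theta'\oplus\lf'$, by Proposition \ref{cartan} (2). We argue as in the theorem.
\end{proof}

\begin{rem}
Let $g$ and $\ell=\sum\ell_kt^k$ be the Hilbert series of $G'$ and $\lf'$. By Lemma \ref{basisZ} and the Poincar\'e--Birkhoff--Witt theorem, they are determined by
$$
g=\frac{t^2+t\ell+(\ell-g)}{1-g},\qquad\frac1{1-g}=\frac{\prod_{k\text{ odd}}(1+t^k)^{\ell_k}}{\prod_{k\text{ even}}(1-t^k)^{\ell_k}} .
$$
In degrees $2$ to $8$, there are thus $1,\,1,\,2,\,6,\,17,\,47,\,135$ independent forms of this kind.
\end{rem}

\section{Traces}\label{traces}

It remains to realize the nested products with cycles. We obtain them from traces of forms with values in $\operatorname{End}(T')$. The Fr\"olicher--Nijenhuis calculus only provides differential operators on $T'$, and we show by a dimension count that enough of their combinations are tensors.

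\subsection{Endomorphism valued forms}
Let $\Ec$ be the span of the $V'$-valued rooted nested products $\kappa\otimes v$, with $v$ a Lie word, in which one factor $W_\rho$ living on $V'$ is replaced by $\iota_xW_\rho$. Here $x\in V'$, so these are forms with values in $\operatorname{End}(V')$.

\begin{prop}\label{endo}
Every element of $\Ec$ with $m$ vertices is the symbol $\sigma_m$ of a natural $\operatorname{End}(T')$-valued form.
\end{prop}

\begin{proof}
Write a section of $T'$ as $X=X^0+\psi X^0$. Let $\Dc$ be the space of natural linear differential operators, from sections $X$ to $T'$-valued forms, which are given by trees in the Taylor coefficients of $\varphi$, $\psi$ and $X^0$ whose output is that of a vertex $\varphi$. Let $\Ec_1$ be the span of the symbols of its elements of order $0$. Set
$$
\pf=\Cb\theta'\oplus\lf'\oplus\Cb\theta''\oplus\lf''.
$$
We fix a form degree, in which all the spaces below are finite dimensional, and we bound $\dim\Dc$ on both sides.

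\emph{Upper bound.} The principal symbol of an element of $\Dc$ of order $j$ is obtained by replacing the $j$-th Taylor coefficient of $X^0$ with $x\otimes\zeta_1\cdots\zeta_j$, for covectors $\zeta_i$. Pair its value with a further covector $\zeta_0$. We get a natural operator of order zero in $\zeta_0,\ldots,\zeta_j$, symmetric in $\zeta_1,\ldots,\zeta_j$, with a distinguished leaf $x$. It is given by forests in which $x$ lies in the tree of $\zeta_0$ without being attached directly to $\zeta_0$.

By Proposition \ref{upper}, the remark following it and Proposition \ref{cartan} (2), its lowest term in $(\varphi,\psi)$ lies in $\Ec\otimes S^j\pf$. In particular, $\Ec_1\subset\Ec$. Filtering first by the order and then by $F^m$, we obtain
\begin{equation}\label{bound}
\dim\Dc\leq\dim\Ec_1+\sum_{j\geq1}\dim(\Ec\otimes S^j\pf).
\end{equation}

\emph{Lower bound.} The jets of $X^0$ are sums of products $h\otimes v_*$, where $v_*$ is a field on $V'$ and $h$ is a function on $V''$. So $X$ behaves as one more vertex $*$, whose form is the function $h$. In \eqref{recursion}, add a summand $C^0(\lf'')$ to $G'$, and keep the part which is linear in $X$. We realize the new generator $L_{w_1}\cdots L_{w_a}d^eh$ by $D_{w_1}\cdots D_{w_a}\db{}^eX$, where $(\db X)(Y)=\pi'[\pi''Y,X]$. The symbol of $\db X$ is $dh\otimes v_*$. The proof of Lemma \ref{triangular} applies without change if $*$ is counted in the weight but not in the filtration. So the resulting operators $K_z(X)$ are linearly independent.

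Let $\mathcal N$ be the span of the $V'$-valued products $\kappa\otimes v$ which contain $*$, but for which $v_*$ does not occur in the Lie word $v$. The corresponding operators $K_z(X)$ lie in $\Dc$. To see this, consider the property that the $V'$-component of a vector valued form is a sum of trees whose output is that of a vertex $\varphi$. It holds for $N'$ and for every $T''$-valued form given by trees. It is preserved by insertions into the form, by brackets of two such forms, and by $\pi'$, which sends $(a,b)\in V'\oplus V''$ to a vector with $V'$-component $(1-\varphi\psi)^{-1}(a-\varphi b)$. Hence $\dim\Dc\geq\dim\mathcal N$.

Choose a basis of $\Ec$ consisting of nested products. Let $E$ be an element of it, with distinguished factor $\iota_xW$, and let $w'\,\theta'^{e'}w''\,\theta''^{e''}$ be an ordered monomial of $S\pf$, with $w'$ and $w''$ monomials in $B'$ and $B''$. In $E$, replace $\iota_xW$ by
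$$
\big(L_{w'}\,d^{e'}\iota_{v_*}W\big)\wedge\big(L_{w''}\,d^{e''}h\big),
$$
with the subtrees encoded by $w'$ and $w''$ attached. This is an element of $\mathcal N$. Its principal symbol as a differential operator in $X^0$ is $\pm E\otimes w'\theta'^{e'}w''\theta''^{e''}$. These elements are therefore independent, and
$$
\dim\Dc\geq\dim\mathcal N\geq\sum_{j\geq0}\dim(\Ec\otimes S^j\pf).
$$
Together with \eqref{bound}, this gives $\Ec_1=\Ec$.
\end{proof}

\subsection{Natural forms}

\begin{lem}\label{wheels}
Every element of $\Sc^\circ$ with $m$ vertices is the symbol $\sigma_m$ of a natural form.
\end{lem}

\begin{proof}
Consider a connected nested product with a cycle. Colors alternate along the cycle, so it contains a vertex $i\in I'$. By linearity, we may assume that $W_{f(i)}$ is a single composition of operators $d$ and $\iota_{v_j}$. We argue by induction on the number $s$ of operators applied after $\iota_{v_i}$.

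If $s=0$, replace $\iota_{v_i}$ by $\iota_x$ and take $v_i$ as the output. This opens the cycle and gives an element of $\Ec$ whose trace is the given product. We apply Proposition \ref{endo} and take the trace.

If $s>0$, remove the last operator $O$ of $W_{f(i)}$. If $O=\iota_{v_j}$, the vertex $j$ is not on the cycle, and we also remove $j$ with its descendants. They define an element $\kappa\otimes v_j$ of $\lf'$, which is the symbol of a natural vector valued form $K$ by Lemma \ref{triangular}. By induction, the remaining product is the symbol of a natural form $\gamma$.

Consider $d\gamma$ if $O=d$, and $\iota_K\gamma$ otherwise. Its symbol is the given product, up to sign, plus the terms in which $O$ acts on another factor. These terms are connected and have the same cycle, with only $s-1$ operators after $\iota_{v_i}$. They are symbols by induction, and so is the given product.
\end{proof}

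\begin{thm}\label{natural}
The symbol is an isomorphism $F^m/F^{m+1}\xrightarrow{\cong}\Sc_m$. Consequently, $\Tc$ is isomorphic to the free graded commutative algebra $S(\Sc^\circ)$, and the natural operators form a free $\Tc$-module on the basis of Theorem \ref{functorial}. This describes all natural operators with values in $r$-forms in every dimension $n\geq2r$.
\end{thm}

\begin{proof}
The symbol is injective by definition, and it takes values in $\Sc_m$ by Proposition \ref{upper}. Use Lemma \ref{wheels} to lift a basis of $\Sc^\circ$, homogeneous for the degree and the number of vertices, to natural forms. Multiply the monomials in these forms by the operators of Theorem \ref{functorial}. By \eqref{structure}, the symbols of these products form a basis of $\Sc$. Since the filtration is finite in each degree, the products form a basis of the natural operators. The last sentence is Proposition \ref{graphs} (2).
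\end{proof}

\section{Applications}\label{applications}

\subsection{The relations between the components of $d$}
Let $A$ be the graded associative algebra on generators $\mb,\db,\partial,\mu$ of degree $1$, with the seven relations obtained by splitting $d^2=0$ into bidegrees:
\begin{gather*}
\mb^2=\mu^2=0,\qquad[\mb,\db]=[\mu,\partial]=0,\\
[\mb,\partial]+\db{}^2=[\mu,\db]+\partial^2=0,\qquad[\mb,\mu]+[\partial,\db]=0 .
\end{gather*}

\begin{thm}\label{faithful}
A nonzero element of $A$ of degree $k$ acts nontrivially on the $(1,1)$-forms of some almost complex torus of complex dimension $2k+4$.
\end{thm}

\begin{proof}
Put $a=[\mb,\partial]$ and $b=[\mu,\db]$. The relations give $[\mb,a]=[\db,a]=0$ and $[\partial,a]=-[b,\mb]$, together with their conjugates. So the subalgebra generated by $a,\mb,b,\mu$ is stable under the brackets with $\partial$ and $\db$, and it contains $\partial^2$, $\db{}^2$ and $[\partial,\db]$. Hence $A$ is spanned by the words
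\begin{equation}\label{words}
Y_h\cdots Y_1\ \partial^{e'}\ \db{}^{e''},\qquad e',e''\in\{0,1\},
\end{equation}
where the \emph{blocks} $Y_j$ are alternately of the form $a^{m_j-e_j}\mb^{e_j}$ and $b^{m_j-e_j}\mu^{e_j}$, with $m_j\geq1$ and $e_j\in\{0,1\}$. We prove that these words are independent as natural operators on $(1,1)$-forms.

The word \eqref{words} lies in $F^m$, with $m=\sum m_j$, so it is enough to prove independence of the symbols for fixed $m$. This is clear for $m=0$. On $\nu'=\omega_i\otimes v_i$, the symbols of $\mb$ and $a$ are $-\omega_i\wedge\iota_{v_i}$ and $-\omega_i\wedge L_{v_i}$. A vertex can only be attached to a root or to an earlier vertex of the other color. So a vertex coming from $Y_j$ has depth at most $j$, and the sum of the depths of all vertices is at most $\Delta=\sum jm_j$.

Suppose that there is a linear relation, and choose a word occurring in it with $\Delta$ maximal. Let $f$ be the nesting which attaches the vertices of $Y_1$ to a root and, for $j\geq2$, all the vertices of $Y_j$ to one vertex $i_{j-1}$ of $Y_{j-1}$. Its sum of depths is $\Delta$. A word of the relation can contribute to $f$ only if its $j$-th block supplies exactly the vertices of depth $j$, for every $j$. It then has the same colors and the same $m_j$ as the chosen word.

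The contribution of such a word is, up to sign, a single nested product. For $j\geq 2$, the factor of $i_{j-1}$ is the polarization of
$$
v\mapsto L_v^{m_j-e_j}\iota_v^{e_j}\,\omega_{i_{j-1}}.
$$
It is nonzero, and its degree determines $e_j$. If $Y_1$ is, say, a block in $a$ and $\mb$, the factors of the roots are $d^{e''}\alpha''$ and the polarization of $v\mapsto L_v^{m_1-e_1}\iota_v^{e_1}d^{e'}\alpha'$. The four possibilities for the latter are independent by Proposition \ref{cartan} (2), since $\iota_vd=L_v-d\iota_v$. By Lemma \ref{independent}, the contributions of distinct words are independent. This is a contradiction.

By Proposition \ref{graphs} (2), a nonzero natural operator with values in $(k+2)$-forms is nonzero on some jet in dimension $2k+4$. We cut off $\varphi$ and $\alpha^0$ near $0$ and extend them by zero to a complex torus.
\end{proof}

\begin{rem}
The four components of $d$ do not generate all functorial operators. In degree $2$, there are $9$ words \eqref{words}, but $10$ standard words on $(1,1)$-forms.
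\end{rem}

\subsection{Closed natural forms}
In Riemannian geometry, the Pontryagin forms are closed natural forms without natural primitives. In the stable range, almost complex geometry has no such forms.

\begin{thm}\label{acyclic}
The cohomology of $(\Tc,d)$ is $\Cb$, in degree $0$. In particular, for $r\geq1$ and $n\geq2r+2$, every closed natural $r$-form in dimension $n$ is the differential of a natural $(r-1)$-form.
\end{thm}

\begin{proof}
By Theorem \ref{natural}, the complex $F^m\Tc/F^{m+1}\Tc$ is $\Sc_m$, with $t=0$, where $d$ acts as a derivation on the factors $W_\rho$. For $m\geq1$, every nesting has a nonempty fiber, and the complex of Cartan words of this fiber is acyclic by Lemma \ref{basisZ}. Tensor products, direct sums and coinvariants of finite groups are exact over $\Cb$. So $\Sc_m$ is acyclic, by Lemma \ref{independent}. Since $\Sc_0=\Cb$ and the filtration is finite in each degree, the first assertion follows.

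For $n\geq2r+2$, Proposition \ref{graphs} (2) shows that a natural $r$-form which is closed in dimension $n$ is a cocycle of $\Tc$. This gives the second assertion.
\end{proof}

\appendix
\section{Invariants of vector fields and forms}\label{appendix}

We prove Proposition \ref{cartan}. We lift the vector fields to a free nilpotent group, an idea due to L. Rothschild and E. Stein \cite{RS}. This reduces the statement to the formal version of the theorem of Palais, which we recall first.

\subsection{Forms alone}

\begin{lem}\label{palais}
Let $\dim W>k+1$. A linear map from jets of $k$-forms $\eta$ on $W$ to $(W^*)^{\otimes l}$ which commutes with the formal diffeomorphisms fixing $0$ is a multiple of $\eta(0)$ or of $d\eta(0)$.
\end{lem}

\begin{proof}
The map kills $L_\xi\eta$ whenever $\xi$ vanishes to second order. If $g$ vanishes to second order and the index $a$ is not in the multi-index $H$, then $g\,dx^H=L_{g\partial_a}(x^adx^H)$. So the map kills the $k$-forms $g\,dx^H$ and $d(g\,dx^H)$. These span the forms with $\eta(0)=d\eta(0)=0$. We conclude by $\GL(W)$-equivariance.
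\end{proof}

\subsection{Trees}
Let $T$ be an invariant combination of trees whose root is a $p$-form. A tree commutes with every linear map which relates the vector fields and the leaves, the form being pulled back. By invariance, $T$ commutes in the same sense with every formal submersion.

Let $\nf$ be the free nilpotent Lie algebra on $S$ of class $c>|S|$. We identify it with its group, and we denote by $e_i$ the left invariant fields of the generators. We give the coordinates dual to brackets of length $j$ the weight $j$.

\emph{First step: if $T$ vanishes on $\nf\times W$ for the fields $e_i$, for all forms and for all leaves in $W$, then it vanishes on $W$ for all data.} Given fields $v_i$ on $W$ and $y\in\nf$, let $Y_y$ be the field obtained by substituting the $v_i$ into the Lie polynomial $y$. The formula $(a^*F)(y,x)=(e^{Y_y}F)(x)$ defines a formal submersion $a:\nf\times W\to W$, which is the identity on $0\times W$.

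By the Baker--Campbell--Hausdorff formula, $e_i\,a^*F-a^*(v_iF)$ has weight at least $c$. So there are fields $r_i$, tangent to $W$ and of weight at least $c$, such that $e_i+r_i$ is $a$-related to $v_i$. We may thus compute $T$ on $\nf\times W$, with the fields $e_i+r_i$ and with leaves in $W$. The dilations of $\nf$ are linear, so only terms of total weight $0$ contribute. The $e_i$ have weight $-1$, the leaves have weight $0$, and the components of the form have nonnegative weights. A term containing some $r_i$ therefore has positive weight, and we may drop the $r_i$. This proves the claim.

\emph{Second step: the fields $e_i$.} By the Poincar\'e--Birkhoff--Witt theorem, a formal $p$-form $\eta$ on $\nf\times W$ is freely determined by the formal forms
$$
\eta_{w,z}=(L_w\,\iota_{z_1}\cdots\iota_{z_b}\eta)|_{0\times W},
$$
where $L_w$ runs over a monomial basis of $U\nf$, and $z_1<\cdots<z_b$, with $b\leq p$, run over a basis of $\nf$. For the fields $e_i$ and leaves in $W$, the value of $T$ is a finite sum of linear functions of the $\eta_{w,z}$. Diffeomorphisms of $W$ preserve the $e_i$. By Lemma \ref{palais}, this value is therefore a combination of the $\eta_{w,z}(0)$ and $d\eta_{w,z}(0)$. Rescaling the generators shows that only multilinear pairs $(w,z)$ occur.

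We subtract the corresponding word of $C^p(\lf)$ and apply the first step, with $\dim W$ at least the number of edges of the trees. This proves that $T$ is a Cartan word. Moreover, the $\eta_{w,z}(0)$ and $d\eta_{w,z}(0)$ are independent, and $\eta(0)$ consists of the $\eta_{w,z}(0)$ with $w$ empty. Since every Cartan word is an invariant combination of trees, we obtain (1) and (2) for $p$-forms.

For a closed $2$-form, we apply the result to $\beta\mapsto T(d\beta)$. This is a word of $C^1(\lf)$ which vanishes on exact forms, that is, an element of $Z(\lf)$.

\subsection{Cycles}
We use the following theorem of M. Markl \cite{Mar}: in dimension at least $s$, every natural $s$-linear differential operator from vector fields to vector fields is a linear combination of iterated Lie brackets.

Let $T$ be as in (3). We replace its leaves by the values of further vector fields, and we multiply the resulting function by one more vector field. We obtain a natural multilinear operator on vector fields. In large dimension, it is a Lie polynomial, hence a combination of trees. But each of its graphs contains a cycle, and graphs are linearly independent in large dimension. So $T=0$. This completes the proof of Proposition \ref{cartan}. \hfill$\square$

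\end{document}
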